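\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mr}{M_{\mathrm r}}
\newcommand{\Mi}{M_{\mathrm i}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}

\title{The Maslov Index and Spectral Counts on Arbitrary Intervals for
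Sturm--Liouville and Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Morse index of a Sturm--Liouville system on $[0,\infty)$ as a
monotone Maslov index plus the index of an $n\times n$ matrix. The formula holds
for locally integrable coefficients, for every self-adjoint condition at
infinity, and at every real value of the spectral parameter. Its target is built
from the Weyl solutions at one non-real point. For linear Hamiltonian systems,
the same idea gives the dimension of the spectral subspace of any bounded open
interval, with no assumption on the essential spectrum. We also ask whether the
usual real targets suffice at an edge of the essential spectrum. They do in the
limit-point case. In general they can miss as many eigenvalues as the deficiency
index, but no more. In particular, we construct two operators with the same real
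solution data at threshold and different Morse indices.
\end{abstract}

\section{Introduction}\label{introduction}

Our subject is the eigenvalue problem
\begin{equation}\label{sturm}
\begin{gathered}
-(P(x)\phi')'+V(x)\phi=\lambda Q(x)\phi,\quad x\in(0,\infty),\\
\alpha_1\phi(0)+\alpha_2(P\phi')(0)=0,
\end{gathered}
\end{equation}
for $\phi(x)\in\C^n$. Howard and Sukhtayev \cite{HS} wrote the number of
eigenvalues below $\lambda_0$ as a sum of two Maslov indices. They required
uniformly positive $P$ and $Q$, bounded $V$, exponential convergence of the
coefficients to endstates, and a value $\lambda_0$ strictly below the essential
spectrum. We remove all of these requirements and keep only the following.

\medskip\noindent
{\bf (A1)} For a.e.\ $x$, the matrices $P(x),V(x),Q(x)$ are self-adjoint and
$P(x),Q(x)$ are positive definite. The entries of $P^{-1},V,Q$ lie in
$L^1_{\loc}([0,\infty))$.
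\medskip

With $y=\binom{\phi}{P\phi'}$, $B_0=\diag(-V,P^{-1})$ and $B_1=\diag(Q,0)$, the
equation becomes
\begin{equation}\label{hammy}
Jy'=(B_0(x)+\lambda B_1(x))y,\qquad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
On bounded spectral intervals we can treat general systems (\ref{hammy}).

\medskip\noindent
{\bf (A2)} $B_0,B_1\in L^1_{\loc}([0,\infty),\C^{2n\times2n})$ are self-adjoint
and $B_1\ge0$. If $Jy'=B_0y$ and $B_1y=0$ a.e.\ on some half-line $(c,\infty)$,
then $y=0$ there.
\medskip

We write {\bf (A2)$'$} for the stronger assumption in which $(c,\infty)$ is
replaced by an arbitrary nonempty open interval. Note that {\bf (A1)} implies
{\bf (A2)$'$}.

Let $\cH$ be the Hilbert space with inner product
$\langle f,g\rangle=\int_0^\infty(B_1f,g)\,dx$, linear in the first argument.
Under {\bf (A1)} we identify it with the $Q$-weighted $L^2$ space of first
components. We write $\tau y=f$ if $y\in AC_{\loc}$ and $Jy'-B_0y=B_1f$. The
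pairs $(y,f)\in\cH\times\cH$ with $\tau y=f$ form the maximal relation $\cL_M$.
By {\bf (A2)}, such a pair determines the continuous function $y$.

\medskip\noindent
{\bf (A3)} The matrix $\alpha=(\alpha_1\ \alpha_2)\in\C^{n\times2n}$ has rank $n$
and satisfies $\alpha J\alpha^*=0$. The relation $\cL\subset\cL_M$ is
self-adjoint, and $\alpha y(0)=0$ for all $(y,f)\in\cL$.
\medskip

Thus the condition at infinity, if one is needed, is arbitrary, and $\cL$ need
not be semibounded. Under {\bf (A1)}, $\cL$ is an operator. In general, spectral
notions refer to its operator part. We let
$\cN(\lambda_1,\lambda_2)\in\{0,1,\dots,\infty\}$ be the dimension of the
spectral subspace of $\cL$ for the open interval $(\lambda_1,\lambda_2)$, and we
set $\mor(\cL;\lambda_0)=\cN(-\infty,\lambda_0)$. For a Hermitian form or matrix,
$n_\pm$ is the supremum of the dimensions of subspaces on which it is positive or
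negative definite.

\begin{definition}
A subspace of $\C^{2n}$ is \emph{Lagrangian} if it has dimension $n$ and the form
$(Ju,v)$ vanishes on it. A \emph{frame} for it is a matrix
$\mathbf X=\binom XY$ whose columns are a basis. A \emph{Lagrangian solution} of
a Hamiltonian system is a path of Lagrangian subspaces having a frame that solves
the system.
\end{definition}

For real $\lambda$, let $\ell_1(\cdot;\lambda)$ be the Lagrangian solution of
(\ref{hammy}) whose frame $\mathbf X_1=\binom{X_1}{Y_1}$ satisfies
$\mathbf X_1(0;\lambda)=J\alpha^*$. For $\lambda\in\C$, call a solution $y$ of
(\ref{hammy}) a \emph{Weyl solution} if $(y,\lambda y)$ agrees for large $x$ with
an element of $\cL$. Let $\ell_2(x;\lambda)$ be the space of values at $x$ of the
Weyl solutions. The next lemma provides our targets.

\begin{lemma}\label{weyl-lemma}
Assume {\bf (A2)} and {\bf (A3)}, and let $x\ge0$.

(i) If $\lambda\notin\sigma_{\ess}(\cL)$, then $\dim\ell_2(x;\lambda)=n$. If
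$\lambda$ is also real, this space is Lagrangian.

(ii) If $\im z>0$, then $\C^{2n}=\ell_2(x;z)\oplus\ell_2(x;\bar z)$. The
reflection $S(x;z)$, equal to $I$ on the first summand and to $-I$ on the second,
satisfies $S^*JS=J$.

(iii) If {\bf (A1)} holds and $\im z>0$, then $\ell_2(x;z)$ has a frame
$\binom{I}{M(x;z)}$, where $M=\Mr+i\Mi$ with $\Mr,\Mi$ self-adjoint and $\Mi>0$.
\end{lemma}

Let $\ell_2^{\mathrm r}(x;z)$ be the Lagrangian subspace with frame
$\binom I{\Mr(x;z)}$. Our conventions for the Maslov index are those of \cite{HS}
and are recalled in Section \ref{maslov-section}.

\begin{theorem}\label{morse-theorem}
Assume {\bf (A1)} and {\bf (A3)}. Take any $\lambda_0\in\mathbb R$ and any
$\epsilon>0$, and set $z=\lambda_0+i\epsilon$. Then
\[
\mor(\cL;\lambda_0)=n_+\big(\alpha_1\alpha_2^*+\alpha_2\Mr(0;z)\alpha_2^*\big)
-\mas\big(\ell_1(\cdot;\lambda_0),\ell_2^{\mathrm r}(\cdot;z);[0,\infty)\big).
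\]
The conjugate points have no finite accumulation point, and
\[
-\mas\big(\ell_1(\cdot;\lambda_0),\ell_2^{\mathrm r}(\cdot;z);[0,\infty)\big)
=\sum_{x\ge0}\dim\ker\big(Y_1(x;\lambda_0)-\Mr(x;z)X_1(x;\lambda_0)\big).
\]
\end{theorem}

\begin{theorem}\label{interval-theorem}
Assume {\bf (A2)} and {\bf (A3)}. Take any real $\lambda_1<\lambda_2$, and any
point $z$ with $\im z>0$ on the circle with diameter $[\lambda_1,\lambda_2]$. Set
\[
\nu(x)=\dim\big(\ell_1(x;\lambda_2)\cap S(x;z)\ell_1(x;\lambda_1)\big).
\]
Then
\begin{align*}
\cN(\lambda_1,\lambda_2)
&=-\mas\big(\ell_1(\cdot;\lambda_2),S(\cdot;z)\ell_1(\cdot;\lambda_1);[0,\infty)\big)\\
&=\sum_{x>0}\big(\nu(x)-\nu(x+)\big).
\end{align*}
If {\bf (A1)} holds, or if $B_1>0$ a.e., then $\nu(x+)=0$ for all $x$, so that
$\cN(\lambda_1,\lambda_2)=\sum_{x>0}\nu(x)$.
\end{theorem}

\begin{remark}
Both sides of these identities may be infinite. The values
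$\lambda_0,\lambda_1,\lambda_2$ may be eigenvalues, or may lie at an edge of the
essential spectrum or inside it. Since $\ell_2^{\mathrm r}$ is the image under
$S$ of the Dirichlet plane, Theorem \ref{morse-theorem} can be viewed as the case
$\lambda_1=-\infty$ of Theorem \ref{interval-theorem}. The semicircle is then a
vertical ray. Both theorems extend to two singular endpoints with coupled
boundary conditions; see Corollary \ref{folding}.
\end{remark}

One would like to dispense with the non-real point and use the real Weyl plane,
as in \cite{HS}, or its limit when $\lambda_2$ is an edge of the essential
spectrum. Our last two theorems show how far this is possible. Let $\cL_c$ be the
set of compactly supported elements of $\cL$, and let
$d=\dim(\cL/\overline{\cL_c})$. This is the deficiency index of $\cL_c$. It lies
between $0$ (the limit-point case) and $n$ (the limit-circle case). For a
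Lagrangian solution $\ell_*$ of (\ref{hammy}) at $\lambda_2$, put
\[
\mathcal C(\ell_*)=\sum_{x>0}\dim\big(\ell_1(x;\lambda_1)\cap\ell_*(x)\big).
\]

\begin{theorem}\label{real-theorem}
Assume {\bf (A2)$'$} and {\bf (A3)}, and let $\lambda_1<\lambda_2$ be real.

(i) If $\lambda_2\notin\sigma_{\ess}(\cL)$, then
$\cN(\lambda_1,\lambda_2)=\mathcal C(\ell_2(\cdot;\lambda_2))$.

(ii) If $\cN(\lambda_1,\lambda_2)<\infty$, then the limit
$\ell_2(x;\lambda_2-)=\lim_{\lambda\uparrow\lambda_2}\ell_2(x;\lambda)$ exists,
and
\[
\cN(\lambda_1,\lambda_2)-d\le\mathcal C(\ell_2(\cdot;\lambda_2-))
\le\cN(\lambda_1,\lambda_2).
\]
\end{theorem}

\begin{theorem}\label{example-theorem}
There is a system (\ref{sturm}) with $n=2$, $d=1$, $V=0$, smooth real $P$ and $Q$,
and the Dirichlet condition at $0$, which has two semibounded realizations
$\cL_\pm$ with the following properties. Both satisfy
$\inf\sigma_{\ess}(\cL_\pm)=0$, and they have the same path $\ell_2(\cdot;0-)$,
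but
\[
\mor(\cL_+;0)=0,\qquad\mor(\cL_-;0)=1.
\]
\end{theorem}

So no formula involving only the coefficients, $\ell_1$ and
$\ell_2(\cdot;\lambda_0-)$ can give the Morse index in general. Direct sums of
this example show that the lower bound in Theorem \ref{real-theorem}(ii) is
attained for every $d$.

\medskip
{\it Earlier work.} In the limit-point case, Rofe-Beketov and Khol'kin
\cite{RK,RKbook} counted the spectrum below $\lambda_0$ by intersections with the
Dirichlet plane, and their count includes the threshold. Hu, Portaluri, Wu and
Xing \cite{HPWX} and Ou and Zhang \cite{OZ} obtained index formulas for
convergent coefficients. The singular Morse index theorem of Hu, Portaluri and Wu
\cite{HPW} allows general conditions at the singular endpoint. It assumes
semiboundedness and a Fredholm property, and the latter is dropped for the
Friedrichs extension. Theorem \ref{morse-theorem} needs neither assumption, for
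any extension.

Counting in spectral gaps by zeros of Wronskians is due to Gesztesy, Simon and
Teschl \cite{GST} for $n=1$; see \cite{Teschl} for Dirac operators. The results
closest to Theorems \ref{interval-theorem} and \ref{real-theorem} are those of
Gesztesy and Zinchenko \cite{GZ} and of Howard and Sukhtayev \cite{HS3}. The first
treats limit-point Hamiltonian systems with $\lambda_1,\lambda_2$ in the resolvent
set. The second allows intermediate deficiency indices and assumes {\bf (A2)$'$}
and $[\lambda_1,\lambda_2]\cap\sigma_{\ess}(\cL)=\emptyset$. It gives an
inequality, which becomes an equality when neither endpoint is an eigenvalue.
Theorem \ref{interval-theorem} has none of these restrictions, and Theorem
\ref{real-theorem}(i) gives equality for the count of \cite{HS3} over $x>0$ also
when the endpoints are eigenvalues. We do not treat nonlinear dependence on
$\lambda$, for which see \cite{HS4}.

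Several of our tools are known. The form
$\langle(\cL-\lambda_1)y,(\cL-\lambda_2)y\rangle$ underlies \cite{GST}; see also
\cite{RKbook}. Circles over spectral intervals appear in the theory of second
order relative spectra \cite{Shargorodsky}. Lemma \ref{nest-lemma} is a version of
the argument of Morse and Smale \cite{Smale}, and the multiplicity
$\nu(x)-\nu(x+)$ is modeled on the focal points of Kratz \cite{Kratz}. The
observation we add is that, for $z$ on the semicircle, a Weyl solution at $z$
contributes nothing to the real part of the integrand of this form. Functions can
therefore be continued to infinity at no cost, while satisfying the boundary
condition there.

\section{ODE Preliminaries}\label{ode-section}

We assume {\bf (A2)} and {\bf (A3)}. Write $R(z)=(\cL-z)^{-1}$, let $\chi_b$ be
multiplication by the indicator function of $[0,b]$, and set $\cH_b=\chi_b\cH$.
If $\tau y=f$ and $\tau w=g$, then
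\begin{equation}\label{green}
(Jy,w)'=(B_1f,w)-(B_1y,g).
\end{equation}
For two elements of $\cL$, the form $(Jy,w)$ vanishes at $0$, so by symmetry of
$\cL$ it tends to $0$ at infinity. Hence Weyl solutions $y$ at $\lambda$ and $w$
at $\mu$ satisfy
\begin{equation}\label{tail}
-(Jy(x),w(x))=(\lambda-\bar\mu)\int_x^\infty(B_1y,w)\,ds.
\end{equation}

\begin{lemma}\label{basic-lemma}
(i) Each $\xi\in\C^{2n}$ equals $w(0)$ for some compactly supported
$(w,f)\in\cL_M$.

(ii) If $(y,f)\in\cL_M$ satisfies $\alpha y(0)=0$ and agrees for large $x$ with an
element of $\cL$, then $(y,f)\in\cL$.

(iii) For non-real $z$ and $b>0$, the operator $\chi_bR(z)\chi_b$ is compact.
\end{lemma}

\begin{proof}
Let $\Phi(x;\lambda)$ be the fundamental matrix of (\ref{hammy}) with
$\Phi(0;\lambda)=I$. By {\bf (A2)}, the Gram matrix
$\int_0^b\Phi^*B_1\Phi\,dx$ is positive definite for large $b$.

(i) Take $\lambda=0$, $f=\chi_b\Phi c$ and
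$w=\Phi\,(\xi+J^{-1}\int_0^x\Phi^*B_1f\,ds)$. Choose $c$ so that $w(b)=0$.

(ii) The difference is compactly supported and satisfies the condition at $0$. By
(\ref{green}) it lies in $\cL^*=\cL$.

(iii) We may take $b$ large. For $g\in\cH_b$, let $y_0$ solve $(\tau-z)y_0=g$
with $y_0(0)=0$. For each interval $I$ we have
$\int_I|B_1g|\le(\int_I|B_1|)^{1/2}\|g\|$. Variation of constants and the
Arzel\`a--Ascoli theorem then show that $g\mapsto y_0$ is compact into $C([0,b])$.
Now $R(z)g=y_0+\Phi(\cdot;z)c$. The vector $c$ depends boundedly on $g$, because
$R(z)$ is bounded and the Gram matrix is definite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weyl-lemma}]
(i) It suffices to consider $x=0$. Let $E=\ker(\cL-\lambda)$ and $k=\dim E$, so
that $\ran(\cL-\lambda)=E^\perp$. The vectors $\xi$ with $(J\xi,e(0))=0$ for all
$e\in E$ form a space of dimension $2n-k$ containing $\ker\alpha$. For such a
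$\xi$, take $(w,f)$ from Lemma \ref{basic-lemma}(i). By (\ref{green}),
$f-\lambda w\in E^\perp$, so there is $v$ in the domain of $\cL$ with
$(\tau-\lambda)v=f-\lambda w$. Then
\begin{equation}\label{construct}
y=w-v
\end{equation}
is a Weyl solution with $\alpha y(0)=\alpha\xi$. Hence $\alpha$ has rank at least
$n-k$ on $\ell_2(0;\lambda)$. By Lemma \ref{basic-lemma}(ii), its kernel there has
dimension $k$. So $\dim\ell_2(0;\lambda)\ge n$. If $\lambda$ is non-real, then
$k=0$ and equality follows. If $\lambda$ is real, the space is isotropic by
(\ref{tail}), so it is Lagrangian.

(ii) By (\ref{tail}), the two spaces are orthogonal for $(J\cdot,\cdot)$. By
(\ref{tail}) and {\bf (A2)}, the form $i(Jy,y)$ is positive definite on the first
and negative definite on the second. Both assertions follow.

(iii) In this case (\ref{tail}) reads
$\im(P\phi',\phi)(x)=\im z\int_x^\infty(Q\phi,\phi)\,ds$. This is positive for
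every nonzero Weyl solution. So $\phi(x)\ne0$, the space is a graph, and $\Mi>0$.
\end{proof}

Under {\bf (A1)}, the matrix $M(\cdot;z)$ is locally absolutely continuous and
satisfies $M'=V-zQ-MP^{-1}M$. For $z=\lambda_0+i\epsilon$, the self-adjoint part
of this equation is
\begin{equation}\label{riccati}
\Mr'=V+\Mi P^{-1}\Mi-\lambda_0Q-\Mr P^{-1}\Mr.
\end{equation}

\section{The Maslov Index}\label{maslov-section}

For a Lagrangian subspace $\ell$ with frame $\binom XY$, the matrix
$U_\ell=(X+iY)(X-iY)^{-1}$ is unitary and does not depend on the frame. For a pair
$\ell,\tilde\ell$, set $\tilde W=-U_\ell U_{\tilde\ell}^{-1}$. Then
$\dim(\ell\cap\tilde\ell)=\dim\ker(\tilde W+I)$. For continuous paths,
$\mas(\ell,\tilde\ell;[a,b])$ is the spectral flow of $\tilde W$ through $-1$,
with the counterclockwise direction counted positively. In the convention of
\cite{HS,HS2}, an eigenvalue moving clockwise contributes $-1$ when it leaves
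$-1$, and contributes nothing when it arrives. The index is additive under
concatenation. It is invariant under homotopies that keep the dimension of the
intersection constant at each end. On $[0,\infty)$ we define it as the limit of
the indices on $[0,b]$.

\begin{lemma}\label{monotone-lemma}
Let $\ell$ and $\tilde\ell$ be Lagrangian solutions of $Jy'=\mathbb By$ and
$Jy'=\tilde{\mathbb B}y$, where $\mathbb B\ge\tilde{\mathbb B}$ are self-adjoint
and integrable on $[a,b]$. With $\nu=\dim(\ell\cap\tilde\ell)$,
\[
-\mas(\ell,\tilde\ell;[a,b])=\sum_{a\le x<b}\big(\nu(x)-\nu(x+)\big).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the fundamental matrix of the second system, with $\Psi(a)=I$. Apply
$\Psi(a+s(x-a))^{-1}$, $0\le s\le1$, to both paths. This homotopy preserves $\nu$
and the index. At $s=1$ the second path is constant, and the first solves a system
with coefficient $\Psi^*(\mathbb B-\tilde{\mathbb B})\Psi\ge0$. So we may assume
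that $\tilde\ell$ is constant and $\mathbb B\ge0$. For a frame $\mathbf X$ of
$\ell$ that solves the system, differentiation gives
\[
iU_\ell^*U_\ell'=2\big((X-iY)^{-1}\big)^*\,\mathbf X^*\mathbb B\mathbf X\,(X-iY)^{-1}\ge0.
\]
Thus $i\tilde W^*\tilde W'\ge0$. Locally, a Cayley transform of $\tilde W$ is a
monotone self-adjoint matrix function, so the eigenvalues of $\tilde W$ move
weakly clockwise. The number of them leaving $-1$ at $x$ is $\nu(x)-\nu(x+)$.
\end{proof}

\subsection{Nested Hermitian Forms}

The following lemma takes the place of the Maslov box in \cite{HS}.

\begin{lemma}\label{nest-lemma}
Let $\{\Pi_x\}_{x\ge0}$ be an increasing, strongly continuous family of orthogonal
projections in a Hilbert space, with ranges $\cK_x$. Let $q$ be a Hermitian form
on $\bigcup_x\cK_x$ whose restriction to each $\cK_x$ is represented by $I-K_x$,
with $K_x$ compact. Put $\mathcal Z_x=\ker(I-K_x)\subset\cK_x$ and
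$\nu(x)=\dim\mathcal Z_x$. Then
\[
n_-(q)=n_-(q|_{\cK_0})+\sum_{x\ge0}\big(\nu(x)-\nu(x+)\big).
\]
If $\cK_x\cap\mathcal Z_{x'}=\{0\}$ whenever $0<x<x'$, then $\nu$ is nonzero at
only finitely many points of each bounded interval.
\end{lemma}

\begin{proof}
Extend $K_x$ by zero to the whole space. For $x\le b$ we have
$K_x=\Pi_xK_b\Pi_x$, so $K_x$ is norm continuous in $x$. Let $\mu_j(x)$ be its
$j$th largest positive eigenvalue, or $0$ if there is none. By the max-min
principle, $\mu_j$ is continuous and nondecreasing. Moreover,
$n_-(q|_{\cK_x})=\#\{j:\mu_j(x)>1\}$.

Each set $I_j=\{x:\mu_j(x)=1\}$ is empty or a closed interval, and only finitely
many of them meet $[0,b]$. Therefore $\nu(x)-\nu(x+)$ is the number of $j$ with
$x=\max I_j$. The set $I_j$ has a maximum exactly when
$\mu_j(0)\le1<\sup_x\mu_j(x)$. This proves the formula.

Suppose that some $I_j$ contains two points $0<x<x'$. The first $j$ eigenvectors
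of $K_x$ span a subspace of $\cK_x$ on which $q\le0$. This subspace contains a
vector $g\ne0$ orthogonal to the at most $j-1$ eigenvectors of $K_{x'}$ with
eigenvalue greater than $1$. On the orthogonal complement of these eigenvectors,
$I-K_{x'}\ge0$. Hence $g\in\cK_x\cap\mathcal Z_{x'}$. Under the last hypothesis,
then, each $I_j$ has at most one point.
\end{proof}

We will also use the fact that a continuous Hermitian form has the same negative
index on a dense subspace as on the whole space.

\section{Proof of Theorem \ref{morse-theorem}}\label{morse-section}

Let $\mathcal X=\ran\alpha_2^*$. Since $\ker\alpha=\ran J\alpha^*$ is Lagrangian,
there is a self-adjoint map $\Lambda$ of $\mathcal X$ such that
\begin{equation}\label{Lambda}
\ker\alpha=\Big\{\tbinom{\xi}{\Lambda\xi+\zeta}:\xi\in\mathcal X,\ \zeta\perp\mathcal X\Big\}.
\end{equation}
For $b>0$, let $\cF_b$ be the Hilbert space of $\phi\in AC([0,b],\C^n)$ with
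$\phi(0)\in\mathcal X$ and finite norm
$(|\phi(0)|^2+\int_0^b(P\phi',\phi')\,dx)^{1/2}$. Since $P^{-1}$ is integrable,
$\cF_b$ embeds compactly in $C([0,b])$. On $\cF_b$ define
\begin{align*}
\mathfrak s_b(\phi,\psi)={}&\int_0^b(P\phi',\psi')+((V-zQ)\phi,\psi)\,dx\\
&+(\Lambda\phi(0),\psi(0))-(M(b)\phi(b),\psi(b)).
\end{align*}
Let $\mathfrak t_b$ be the Hermitian part of $\mathfrak s_b$. It is obtained by
replacing $z$ with $\lambda_0$ and $M$ with $\Mr$.

\medskip
{\it Truncation.} The function $\re(t-z)^{-1}=(t-\lambda_0)/|t-z|^2$ is negative
exactly for $t<\lambda_0$. So $\mor(\cL;\lambda_0)$ is the negative index of the
bounded form $\re\langle g,R(z)g\rangle$. This index may be computed on the dense
subspace $\bigcup_b\cH_b$.

Let $g\in\cH_b$ and $\phi=R(z)g$. On $[b,\infty)$ the function $\phi$ agrees with
a Weyl solution, so $(P\phi')(b)=M(b)\phi(b)$. Integration by parts gives
\begin{equation}\label{weak}
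\mathfrak s_b(\phi,\psi)=\langle g,\psi\rangle\qquad\text{for all }\psi\in\cF_b.
\end{equation}
In particular, $\re\langle g,R(z)g\rangle=\mathfrak t_b(\phi,\phi)$.

The operator $T$ that represents $\mathfrak s_b$ on $\cF_b$ is the identity plus a
compact operator. It is injective, because $\im\mathfrak s_b(\psi,\psi)<0$ for
$\psi\ne0$. Hence it is invertible. If $\iota:\cF_b\to\cH_b$ is the inclusion,
then (\ref{weak}) says that $\phi|_{[0,b]}=T^{-1}\iota^*g$. Since $\iota$ is
injective, these functions are dense in $\cF_b$. Therefore
\begin{equation}\label{sup}
\mor(\cL;\lambda_0)=\sup_{b>0}n_-(\mathfrak t_b).
\end{equation}

{\it Nesting.} For $x\ge0$, let $\cK_x=\mathcal X\oplus L^2((0,x),\C^n)$, regarded
as a subspace of $\mathcal X\oplus L^2((0,\infty),\C^n)$. To $(\xi,h)$ we
associate the solution $\phi$ of
\[
P\phi'=M\phi+P^{1/2}h,\qquad\phi(0)=\xi.
\]
This map is an isomorphism of $\cK_b$ onto $\cF_b$. Write the boundary term at $b$
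in $\mathfrak t_b$ as its value at $0$ plus the integral of its derivative, and
use (\ref{riccati}). The result is
\begin{align*}
\mathfrak t_b(\phi,\phi)
&=((\Lambda-\Mr(0))\xi,\xi)
+\int_0^b|P^{-1/2}(P\phi'-\Mr\phi)|^2-|P^{-1/2}\Mi\phi|^2\,dx\\
&=((\Lambda-\Mr(0))\xi,\xi)
+\int_0^b|h|^2+2\re(h,iP^{-1/2}\Mi\phi)\,dx.
\end{align*}
The last integrand vanishes wherever $h$ does. So the forms $\mathfrak t_b$ are
the restrictions of a single form $q$ on $\bigcup_b\cK_b$. The map
$(\xi,h)\mapsto\phi$ is compact into $C([0,b])$, and $P^{-1/2}\Mi\in L^2(0,b)$.
Thus Lemma \ref{nest-lemma} applies, and by (\ref{sup}),
$n_-(q)=\mor(\cL;\lambda_0)$.

\medskip
{\it Conjugate points.} For $x>0$, the null space of $\mathfrak t_x$ consists of
the solutions of (\ref{sturm}) on $[0,x]$, with $\lambda=\lambda_0$, that satisfy
$(P\phi')(x)=\Mr(x)\phi(x)$. By (\ref{Lambda}), the null space of $q|_{\cK_0}$
consists of the $\xi$ with $\binom{\xi}{\Mr(0)\xi}\in\ker\alpha$. So for every
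$x\ge0$,
\[
\nu(x)=\dim\big(\ell_1(x;\lambda_0)\cap\ell_2^{\mathrm r}(x;z)\big)
=\dim\ker(Y_1-\Mr X_1)(x).
\]
Suppose that an element of $\mathcal Z_{x'}$ has $h=0$ on $(x,x')$. At $x'$ we
then have $M\phi=P\phi'=\Mr\phi$. Since $\Mi>0$, both $\phi$ and $P\phi'$ vanish
at $x'$, and so $\phi=0$. Hence the conjugate points are locally finite and
$\nu(x+)=0$.

To evaluate $n_-(q|_{\cK_0})$, put $\xi=-\alpha_2^*c$ with $c\in\C^n$. By
(\ref{Lambda}) we have $(\Lambda\xi,\xi)=(\alpha_1^*c,\xi)$, and {\bf (A3)} gives
$\alpha_2\alpha_1^*=\alpha_1\alpha_2^*$. Thus
\[
((\Lambda-\Mr(0))\xi,\xi)=-\big((\alpha_1\alpha_2^*+\alpha_2\Mr(0)\alpha_2^*)c,c\big).
\]

Finally, (\ref{riccati}) says that $\ell_2^{\mathrm r}$ is a Lagrangian solution
of the Sturm--Liouville system at $\lambda_0$ with potential
$V+\Mi P^{-1}\Mi\ge V$. By Lemma \ref{monotone-lemma}, $\sum_{x\ge0}\nu(x)$ is the
negative of the Maslov index. \hfill$\square$

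\section{Proof of Theorem \ref{interval-theorem}}\label{interval-section}

Define $a\ne0$ by the partial fraction expansion
\begin{equation}\label{varphi}
\varphi(t):=\frac{(t-\lambda_1)(t-\lambda_2)}{(t-z)(t-\bar z)}
=1+\frac a{t-z}+\frac{\bar a}{t-\bar z},
\end{equation}
and put $A=I+aR(z)+\bar aR(\bar z)$. This operator equals $\varphi(\cL)$ on the
closure of the domain of $\cL$, and equals $I$ on the orthogonal complement. Hence
$n_-(A)=\cN(\lambda_1,\lambda_2)$. By Lemma \ref{basic-lemma}(iii), we may apply
Lemma \ref{nest-lemma} with $\cK_x=\cH_x$ and $q(g,h)=\langle Ag,h\rangle$. Here
$\cK_0=\{0\}$ and
\[
\mathcal Z_x=\{g\in\cH_x:\chi_xAg=0\}.
\]
We must show that $\dim\mathcal Z_x$ is the number $\nu(x)$ in the theorem.

Set $c_j=a/(\lambda_j-z)$. Since $\varphi(\lambda_j)=0$, we have
$1+c_j+\bar c_j=0$. Also $c_2=\theta c_1$, where
$\theta=(\lambda_1-z)/(\lambda_2-z)$. Because $z$ lies on the semicircle, $\theta$
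is nonzero and purely imaginary. The relations
\begin{equation}\label{change}
u_1=c_1y+\bar c_1\tilde y,\qquad
u_2=c_2y+\bar c_2\tilde y=\theta\,(c_1y-\bar c_1\tilde y)
\end{equation}
therefore define an invertible change of variables
$(y,\tilde y)\mapsto(u_1,u_2)$.

\medskip
{\it From null vectors to intersections.} Let $x>0$ and $g\in\mathcal Z_x$. Put
$y=R(z)g$ and $\tilde y=R(\bar z)g$, and define $u_1,u_2$ by (\ref{change}). Then
\[
(\tau-\lambda_j)u_j=-ay-\bar a\tilde y+(c_j+\bar c_j)g=-Ag,
\]
which vanishes on $[0,x]$. Since $\alpha u_j(0)=0$, we get
$u_j(x)\in\ell_1(x;\lambda_j)$. Moreover, $y(x)\in\ell_2(x;z)$ and
$\tilde y(x)\in\ell_2(x;\bar z)$, so (\ref{change}) gives
\begin{equation}\label{reflect}
u_2(x)=\theta S(x;z)u_1(x).
\end{equation}
Thus $g\mapsto u_2(x)$ maps $\mathcal Z_x$ into
$\ell_1(x;\lambda_2)\cap S(x;z)\ell_1(x;\lambda_1)$. If $u_2(x)=0$, then $u_1$ and
$u_2$ vanish on $[0,x]$. So do $y$ and $\tilde y$, and hence $g=0$. The map is
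injective.

\medskip
{\it From intersections to null vectors.} Take a vector in the intersection. It
equals $u_2(x)$ for some solutions $u_j$ at $\lambda_j$ that satisfy
$\alpha u_j(0)=0$ and (\ref{reflect}). Define $y$ and $\tilde y$ on $[0,x]$ by
(\ref{change}). By (\ref{reflect}), $y(x)\in\ell_2(x;z)$ and
$\tilde y(x)\in\ell_2(x;\bar z)$, so we can continue both functions by Weyl
solutions. Lemma \ref{basic-lemma}(ii) then gives $y=R(z)g_1$ and
$\tilde y=R(\bar z)g_2$ for some $g_1,g_2\in\cH_x$.

Put $g=-\chi_x(ay+\bar a\tilde y)$. On $[0,x]$ we have, for $j=1,2$,
\[
0=(\tau-\lambda_j)u_j=g+c_jg_1+\bar c_jg_2=c_j(g_1-g)+\bar c_j(g_2-g).
\]
Since (\ref{change}) is invertible, $g_1=g_2=g$. Hence $g\in\mathcal Z_x$, and $g$
maps to the given vector. This proves that $\dim\mathcal Z_x=\nu(x)$ for $x>0$.

We also have $\nu(0)=0$. Indeed, if $u$ and $S(0;z)u$ both lie in $\ker\alpha$,
then $u\pm S(0;z)u$ are initial values of eigenfunctions with non-real
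eigenvalues, so $u=0$. Lemma \ref{nest-lemma} now gives
$\cN(\lambda_1,\lambda_2)=\sum_{x>0}(\nu(x)-\nu(x+))$.

\medskip
{\it Isolated conjugate points.} Suppose that {\bf (A1)} holds or that $B_1>0$,
and let $g\in\cH_x\cap\mathcal Z_{x'}$ with $x<x'$. On $(x,x')$, the functions $y$
and $\tilde y$ solve (\ref{hammy}) at $z$ and $\bar z$, and
$B_1(ay+\bar a\tilde y)=0$. In either case this forces $ay+\bar a\tilde y=0$
there. (Under {\bf (A1)}, the second components are determined by the first.)
Applying $\tau-\bar z$ gives $B_1y=0$ on $(x,x')$, and so $y=\tilde y=0$ there.
Hence $u_2(x')=0$ and $g=0$. By Lemma \ref{nest-lemma}, $\nu(x+)=0$ for all $x$.

\medskip
{\it Monotonicity.} Write $z=m+i\epsilon$, $a_1=m-\lambda_1$ and
$a_2=\lambda_2-m$, so that $\epsilon^2=a_1a_2$. The Weyl solutions at $z$ and at
$\bar z$ all solve $y'=\mathbb Ay$, where
$J\mathbb A=B_0+mB_1+i\epsilon B_1S$. Hence $S'=\mathbb AS-S\mathbb A$. Also
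$S^2=I$ and $S^*JS=J$, so $JS=S^*J$.

Let $u$ solve (\ref{hammy}) at $\lambda_1$ and put $v=Su$. Then
$v'=\mathbb Av+S(u'-\mathbb Au)$, which gives $Jv'=\tilde{\mathbb B}v$ with
\[
\tilde{\mathbb B}=B_0+mB_1+i\epsilon(B_1S-S^*B_1)-a_1S^*B_1S.
\]
This matrix is self-adjoint, and
\[
B_0+\lambda_2B_1-\tilde{\mathbb B}
=(\sqrt{a_2}\,I-i\sqrt{a_1}\,S)^*B_1(\sqrt{a_2}\,I-i\sqrt{a_1}\,S)\ge0.
\]
Lemma \ref{monotone-lemma} identifies the sum with the negative of the Maslov
index. \hfill$\square$

\subsection{Changing to a Real Target}

Here we assume {\bf (A2)$'$} and prove Theorem \ref{real-theorem}. Fix a
Lagrangian solution $\ell_*$ at $\lambda_2$. Let $E$ be the space of solutions at
$\lambda_2$ with values in $\ell_1(\cdot;\lambda_2)\cap\ell_*$, and put
\[
\cK_x=\{g\in\cH_x:\langle g,\chi_xe\rangle=0\text{ for all }e\in E\}.
\]
For $g\in\cK_x$, consider the problem
\begin{equation}\label{real-bvp}
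(\tau-\lambda_2)y=g,\qquad\alpha y(0)=0,\qquad y(x)\in\ell_*(x).
\end{equation}
Let $y_0$ solve the equation with $y_0(0)=0$. By (\ref{green}),
$(Jy_0(x),e(x))=0$ for all $e\in E$. This means that
$y_0(x)\in\ell_1(x;\lambda_2)+\ell_*(x)$. So (\ref{real-bvp}) has a solution,
which is unique modulo $E$ and remains a solution if $x$ is increased. We can
therefore define a form on $\bigcup_x\cK_x$ by
\[
p(g,h)=\langle g+(\lambda_2-\lambda_1)y,h\rangle.
\]
It is Hermitian by (\ref{green}).

\begin{lemma}\label{real-lemma}
We have $n_-(p)=\mathcal C(\ell_*)$. The points that contribute to
$\mathcal C(\ell_*)$ have no finite accumulation point.
\end{lemma}

\begin{proof}
By {\bf (A2)$'$}, the Gram matrix of a basis of $E$ on $[0,x]$ is invertible for
$x>0$. So the projections onto $\cK_x$ are strongly continuous for $x>0$. They are
also strongly continuous at $0$, since they are dominated by $\chi_x$. We can
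choose $y-y_0$ to depend linearly on $y_0(x)$. Then $g\mapsto\chi_xy$ is compact,
as in Lemma \ref{basic-lemma}(iii), and Lemma \ref{nest-lemma} applies.

A vector $g\in\cK_x$ is null exactly when
$g+(\lambda_2-\lambda_1)\chi_xy\in\chi_xE$. In that case a unique solution of
(\ref{real-bvp}) satisfies $g=(\lambda_1-\lambda_2)\chi_xy$. This $y$ solves
(\ref{hammy}) at $\lambda_1$ on $[0,x]$, so
$y(x)\in\ell_1(x;\lambda_1)\cap\ell_*(x)$. Conversely, each vector of this
intersection gives such a $y$, and the resulting $g$ lies in $\cK_x$ by
(\ref{green}). If $g$ vanishes on a subinterval of $(0,x)$, then $y=0$ by
{\bf (A2)$'$}. So the correspondence is bijective, and the last hypothesis of
Lemma \ref{nest-lemma} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real-theorem}]
(i) Take $\ell_*=\ell_2(\cdot;\lambda_2)$. Then $E=\ker(\cL-\lambda_2)$, and the
solutions of (\ref{real-bvp}) lie in the domain of $\cL$. So $p$ is the
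restriction of the bounded form on $E^\perp$ given by the function
$(t-\lambda_1)/(t-\lambda_2)$ of $\cL$. That form has negative index
$\cN(\lambda_1,\lambda_2)$. Since $E$ is finite-dimensional, the compactly
supported elements of $E^\perp$ are dense in $E^\perp$. Now apply Lemma
\ref{real-lemma}.

(ii) {\it Existence of the limit.} Some interval $[\lambda',\lambda_2)$ with
$\lambda'>\lambda_1$ lies in the resolvent set. Normalize $\alpha$ so that
$\alpha\alpha^*=I$. For $\lambda$ in this interval, (\ref{construct}) gives a
frame $\mathbf X_2(\cdot;\lambda)$ of Weyl solutions with
$\mathbf X_2(0;\lambda)=\alpha^*+J\alpha^*m(\lambda)$. Its columns are continuous
in $\lambda$ as elements of $\cH$. By (\ref{tail}),
\[
m(\lambda)-m(\mu)^*=(\lambda-\mu)\int_0^\infty
\mathbf X_2(x;\mu)^*B_1\mathbf X_2(x;\lambda)\,dx.
\]
So $m$ is self-adjoint and increasing. Hence
$G(\lambda)=(I+m(\lambda)-m(\lambda'))^{-1}$ decreases to a limit $G\ge0$. The
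frames $\mathbf X_2(0;\lambda)G(\lambda)$ converge to
$\alpha^*G+J\alpha^*(I-G+m(\lambda')G)$, which has rank $n$. Thus
$\ell_2(\cdot;\lambda)$ converges, locally uniformly in $x$, to a Lagrangian
solution $\ell_*$ at $\lambda_2$.

{\it Upper bound.} Let $0<a<b$ be points at which $\ell_*$ does not meet
$\ell_1(\cdot;\lambda_1)$. For $\lambda$ near $\lambda_2$, homotopy invariance
gives
\[
\mas(\ell_*,\ell_1(\cdot;\lambda_1);[a,b])
=\mas(\ell_2(\cdot;\lambda),\ell_1(\cdot;\lambda_1);[a,b]).
\]
By Lemmas \ref{monotone-lemma} and \ref{real-lemma}, each side is minus the number
of conjugate points in $(a,b)$, counted with multiplicity. By (i), the number on
the right is at most $\cN(\lambda_1,\lambda)\le\cN(\lambda_1,\lambda_2)$. Let
$a\to0$ and $b\to\infty$.

{\it Lower bound.} On $\cL$ consider the continuous form
$\langle f-\lambda_1y,f-\lambda_2y\rangle$. Under the bijection
$(y,f)\mapsto f-zy$ from $\cL$ onto $\cH$, it becomes the form of the operator $A$
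above. So its negative index is $\cN(\lambda_1,\lambda_2)$. Its negative index on
$\overline{\cL_c}$, and hence on $\cL_c$, is then at least
$\cN(\lambda_1,\lambda_2)-d$. For $(y,f)\in\cL_c$, the function $y$ solves
(\ref{real-bvp}) with $g=f-\lambda_2y$ and $x$ large, and the value of the form is
$p(g,g)$. Lemma \ref{real-lemma} completes the proof.
\end{proof}

\section{Applications}\label{application-section}

\subsection{Two Singular Endpoints and Star Graphs}

\begin{corollary}\label{folding}
Consider (\ref{hammy}) on an open interval $(a,b)$, with the analogue of
{\bf (A2)$'$}. Let $\cL$ be any self-adjoint restriction of the maximal relation,
with separated or coupled boundary conditions. Then $\cL$ is unitarily equivalent
to a half-line problem of twice the size that satisfies {\bf (A2)$'$} and
{\bf (A3)}. A Sturm--Liouville system is carried to one satisfying {\bf (A1)}.
Theorems \ref{morse-theorem}--\ref{real-theorem} therefore apply to $\cL$.
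\end{corollary}

\begin{proof}
Fix $c\in(a,b)$ and $C^1$ diffeomorphisms $\gamma_+$ and $\gamma_-$ of
$[0,\infty)$ onto $[c,b)$ and $(a,c]$. With $\Sigma=\diag(I_n,-I_n)$, set
$y_+=y\circ\gamma_+$ and $y_-=\Sigma y\circ\gamma_-$. These functions solve
systems of the form (\ref{hammy}) with coefficients $\gamma_+'B_j\circ\gamma_+$
and $|\gamma_-'|\Sigma(B_j\circ\gamma_-)\Sigma$. The change of variables is
unitary and preserves the Sturm--Liouville structure. Continuity of $y$ at $c$
becomes the Lagrangian condition $y_+(0)=\Sigma y_-(0)$. The original boundary
conditions now act only at infinity.
\end{proof}

As a check on Theorem \ref{morse-theorem}, take the Laplacian on a star graph with
$n$ infinite edges, so that $P=Q=I$ and $V=0$. Let $\lambda_0=0$, the threshold
that is excluded in \cite{HS}. For $z=2i$ we have $M=(-1+i)I$. The first term in
the theorem counts the eigenvalues of the map $\Lambda$ of (\ref{Lambda}) that lie
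below $-1$. Also, $Y_1-\Mr X_1=(1+x)\alpha_1^*-\alpha_2^*$, and the nullity of
this matrix is the multiplicity of $-1/(1+x)$ as an eigenvalue of $\Lambda$. So
the Maslov index accounts for the eigenvalues of $\Lambda$ in $[-1,0)$. The total
is $n_-(\Lambda)=n_+(\alpha_1\alpha_2^*)$, which is the known value \cite{BL}.

\subsection{An Eigenvalue That the Threshold Plane Misses}

We now prove Theorem \ref{example-theorem}. Let $\rho=e^{-x}$ and
$w=(\cos x,\sin x)^t$, and let $O$ be the rotation matrix with columns $w$ and
$w'$. Take $V=0$ and
\[
P=O\begin{pmatrix}2/\rho&1\\1&\rho\end{pmatrix}O^t,\qquad
Q=O\begin{pmatrix}\rho&0\\0&1/\rho\end{pmatrix}O^t.
\]
Then $Pw'=w+\rho w'$ and $\tau w=-Q^{-1}(Pw')'=w-\rho(1-\rho)w'$. Consequently
\begin{equation}\label{w-facts}
w,\tau w\in\cH,\qquad(Pw',w')=e^{-x},\qquad(w,Pw')=1.
\end{equation}
Completing a square gives $(P^{-1}\eta,\eta)\ge|(\eta,w')|^2$, and also
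$(Q\eta,\eta)\ge|(\eta,w')|^2$. Hence
\begin{equation}\label{recurrent}
\int_a^bP^{-1}dx\ge\frac{b-a-1}2\,I,\qquad\int_a^bQ\,dx\ge\frac{b-a-1}2\,I.
\end{equation}

{\it The operators.} Let $\mathfrak e(\phi,\psi)=\int_0^\infty(P\phi',\psi')\,dx$.
Let $\cF$ be the Hilbert space of locally absolutely continuous $\phi\in\cH$ with
$\mathfrak e(\phi,\phi)<\infty$, with squared norm
$\mathfrak e(\phi,\phi)+\|\phi\|^2$. By (\ref{w-facts}),
\[
\gamma(\phi):=\lim_{x\to\infty}(\phi,Pw')(x)
=(\phi,Pw')(0)+\mathfrak e(\phi,w)-\langle\phi,\tau w\rangle
\]
is a bounded functional on $\cF$. It vanishes on compactly supported functions,
and $\gamma(w)=1$. Since $\cF$ embeds injectively in $\cH$, the functional
$\gamma$ is a norm limit of functionals $\langle\cdot,g\rangle$ with $g\in\cH$.
Hence $|\gamma(\phi)|^2\le\frac12\mathfrak e(\phi,\phi)+C\|\phi\|^2$ for some $C$.
The forms
\[
\mathfrak e_\pm(\phi,\psi)=\mathfrak e(\phi,\psi)\pm\gamma(\phi)\overline{\gamma(\psi)}
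\]
are therefore closed and semibounded on $\{\phi\in\cF:\phi(0)=0\}$. Let $\cL_\pm$
be the associated self-adjoint operators. Testing against compactly supported
functions shows that they satisfy {\bf (A3)} with the Dirichlet condition.

\medskip
{\it The Morse indices.} Put $T(x)=\int_0^xP^{-1}ds$. For
$v=(\xi,c)\in\C^2\times\C$ and $b>0$, define
\[
\phi^b(x)=\begin{cases}\xi+T(x)T(b)^{-1}(cw(b)-\xi),&x\le b,\\ cw(x),&x\ge b.\end{cases}
\]
Then $\phi^b\in\cF$, and $\Gamma\phi^b=v$, where
$\Gamma\phi=(\phi(0),\gamma(\phi))$. By (\ref{w-facts}) and (\ref{recurrent}),
\begin{equation}\label{cheap}
\mathfrak e(\phi^b,\phi^b)\le|T(b)^{-1}|\,|cw(b)-\xi|^2+|c|^2e^{-b}\to0
\quad\text{as }b\to\infty.
\end{equation}
With $v=(0,1)$ this gives a negative direction for $\mathfrak e_-$. Since
$\mathfrak e_-\ge0$ on $\ker\gamma$, we get $\mor(\cL_-;0)=1$. Clearly
$\mor(\cL_+;0)=0$.

By (\ref{recurrent}), a function that is constant on an interval of length $3$ can
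be cut off on both sides, in the same way, at arbitrarily small energy. Doing this
with disjoint supports shows that $\inf\sigma_{\ess}(\cL_\pm)=0$. There are two
different realizations, so $d\ge1$. In the limit-circle case, all solutions at all
$\lambda$ would lie in $\cH$ \cite[Chapter 9]{Atkinson}. The nonzero constant
solutions at $\lambda=0$ do not, so $d=1$.

\medskip
{\it The threshold planes.} For $\lambda<0$, let $\phi_v$ minimize
$\mathfrak e(\phi,\phi)-\lambda\|\phi\|^2$ over $\cF$ subject to $\Gamma\phi=v$.
The minimizer is orthogonal to $\ker\Gamma$ for this form. So there is a positive
$3\times3$ matrix $H(\lambda)$ such that
\[
\mathfrak e(\phi_v,\psi)-\lambda\langle\phi_v,\psi\rangle=(H(\lambda)v,\Gamma\psi),
\qquad\psi\in\cF.
\]
Comparing $\phi_v$ with $\phi^b$ and using (\ref{cheap}), we find that
$H(\lambda)\to0$ as $\lambda\uparrow0$.

Write $H$ in blocks according to $\C^2\times\C$. For $\lambda$ near $0$ and
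$\xi\in\C^2$, choose $c=-(H_{22}\pm1)^{-1}H_{21}\xi$. Then, for all $\psi\in\cF$,
\[
\mathfrak e_\pm(\phi_v,\psi)-\lambda\langle\phi_v,\psi\rangle=(G_\pm\xi,\psi(0)),
\qquad G_\pm=H_{11}-H_{12}(H_{22}\pm1)^{-1}H_{21}.
\]
Thus $\phi_v$ solves the differential equation at $\lambda$, with $\phi_v(0)=\xi$
and $(P\phi_v')(0)=-G_\pm\xi$. Subtracting a smooth, compactly supported function
with value $\xi$ at $0$ gives an element of the domain of $\cL_\pm$. So $\phi_v$
is a Weyl solution, and $\ell_2(0;\lambda)$ has the frame $\binom I{-G_\pm}$.

Since $G_\pm\to0$, both operators have $\ell_2(0;0-)$ equal to the Neumann plane,
with frame $\binom I0$. The two paths $\ell_2(\cdot;0-)$ therefore coincide. This
proves Theorem \ref{example-theorem}. \hfill$\square$

\medskip
Finally, take $\lambda_2=0$ and $\lambda_1$ below both spectra. Theorem
\ref{real-theorem}(ii), applied to $\cL_+$, gives
$\mathcal C(\ell_2(\cdot;0-))=0$. For $\cL_-$ the count is the same, while
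$\cN(\lambda_1,0)=1=d$. So the lower bound in that theorem is attained.

\end{document}
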